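\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Almost Plateaued Functions of Arbitrary Amplitude and the Covering Radius of First-Order Reed--Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bent and plateaued functions are central objects in the study of nonlinearity, but arithmetic permits them only for special amplitudes. In particular, no Boolean function in an odd number of variables is bent. In this paper, we show that these restrictions disappear once a relative error $e^{-c\sqrt n}$ is allowed. Firstly, for every prime power $q$, every large $n$ and every \emph{real} $s\in[0,n/2]$, we construct a balanced function from $\F_q^n$ to $\F_q$ that is $s$-plateaued up to this error. Secondly, we deduce that the covering radius of the first-order Reed--Muller code of length $q^n$ over $\F_q$ is
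\[
(q-1)q^{n-1}-q^{n/2-1}\bigl(1+O(e^{-c\sqrt n})\bigr),
\]
where the constants depend only on $q$. For $q=2$, the main term was conjectured by Patterson and Wiedemann and established by Schmidt, whose error bound is no better than $n^{-1/2}$. For general $q$, it is a conjecture of Schmidt, who proved it for a set of characteristics of density one, and for all $q$ under the generalized Riemann hypothesis. Our proof is unconditional and elementary. It turns a martingale into a plateaued spectrum and then concatenates pairwise disjoint spectra functions.
\end{abstract}

\section{Introduction}
Bent functions, defined by Rothaus \cite{Rothaus} and extended to odd characteristic by Kumar \emph{et al.} \cite{Kumar}, have a Walsh transform of constant absolute value. Zheng and Zhang \cite{Zheng} introduced the wider class of plateaued functions. A $p$-ary function in $n$ variables is $s$-plateaued if its Walsh transform has absolute value $0$ or $p^{(n+s)/2}$ everywhere. Hod\v{z}i\'{c} \emph{et al.} \cite{Hodzic1} built Boolean plateaued functions by starting from the spectrum. Wang and Fu \cite{WangFu} carried this method over to all primes and to the generalized plateaued functions of \cite{Mesnager}. They also extended a construction of \c{C}e\c{s}melio\v{g}lu and Meidl \cite{Cesmelioglu}, which joins pairwise disjoint spectra plateaued functions into a bent function.

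All of these constructions are confined by arithmetic: $s$ is an integer, and for Boolean functions $n+s$ is even. The excluded case $s=0$ with $n$ odd leads to one of the oldest problems of the subject, that of finding the largest nonlinearity of a function in $n$ variables. Let $\rho_q(n)$ be the largest Hamming distance from a function $\F_q^n\to\F_q$ to the set of affine functions. This is the covering radius of the first-order Reed--Muller code. Write
\begin{equation}\label{mu}
\rho_q(n)=(q-1)q^{n-1}-\mu_q(n)\,q^{n/2-1}.
\end{equation}
Then $1\le\mu_q(n)\le\sqrt q$, and $\mu_q(n)=1$ for even $n$ (see \cite{Leducq}). For odd $n$ and odd $q$, quadratic bent functions exist, but they give only the upper bound $\sqrt q$.

We recall what is known for odd $n$. One has $\mu_2(n)=\sqrt2$ for $n\le7$ \cite{Berlekamp,Mykkeltveit}. Kavut and Y\"ucel \cite{Kavut} showed that $\rho_2(9)\ge242$, and Li \cite{Li} has recently given a computer-assisted proof of equality. In 1983, Patterson and Wiedemann \cite{PW} proved $\mu_2(n)<1.2$ for $n\ge15$ and conjectured that $\mu_2(n)\to1$. Schmidt \cite{Schmidt1} proved this conjecture, together with the version for balanced functions conjectured by Dobbertin \cite{Dobbertin}. His proof uses Gauss sums of order $v=7^e$ and gives $\mu_2(n)\le1+12\sqrt{\log(2v)/v}$ for a suitable multiple $n$ of $3v/7$. The error bound is therefore never smaller than a constant times $n^{-1/2}$. In \cite{Schmidt2}, he considered the conjecture that $\mu_q(n)\to1$ for every prime power $q$. He proved it when the characteristic lies in a certain set of primes of density one, and for all $q$ under the generalized Riemann hypothesis. As far as we know, these are the best asymptotic results so far.

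In this paper, we prove without any hypothesis that for every prime power $q$ there is $c>0$ with
\begin{equation}\label{main}
1\le\mu_q(n)\le1+e^{-c\sqrt n}\qquad\text{for all large }n
\end{equation}
(Theorem~\ref{T2}). This settles the conjecture for all finite fields, with an error smaller than any negative power of $n$. We obtain (\ref{main}) from a more general statement: for every real $s\in[0,n/2]$, some balanced function is $s$-plateaued up to a relative error $e^{-c\sqrt n}$ (Theorem~\ref{T1}). We also get the corresponding result for vectorial Boolean functions with a fixed number of outputs (Corollary~\ref{C1}).

The proof has three steps, and works with functions whose values may lie inside the simplex spanned by the $q$ symbols. Firstly, for a given irrational $\alpha$, we run a fair game to obtain a function which is nearly $\F_q$-valued although all its Walsh coefficients are $\alpha$ times powers of $q$. Secondly, we make these coefficients equal in size, by means of an affine family of matrices whose corank depends on the coefficient. Thirdly, we fill almost all of the frequency space with disjoint copies of the resulting Walsh support and concatenate.

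Several ingredients are borrowed. The concatenation is that of \cite{Cesmelioglu} and \cite[Theorem 8]{WangFu}. The second step is a Maiorana--McFarland construction inserted into an outer function, and is close in spirit to the composite functions of \cite{Hodzic2} and the bent rectangles of \cite{Agievich}. The game is a variant of bold play \cite{Dubins}. A final random rounding plays the role that discrepancy theory plays in \cite{Schmidt1,Schmidt2}.

Section II fixes notation and collects some basic operations. Sections III and IV carry out the first two steps. Section V carries out the third and proves the theorems. Section VI concludes.

\section{Preliminaries}
Let $q$ be a prime power, $\F=\F_q$, and let $\chi$ be a nontrivial additive character of $\F$. The letters $c$ and $C$ denote positive constants that depend only on $q$ and may change from line to line. A flat is an affine subspace. The Walsh transform of $f:\F^n\to\F$ is
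\[
W_f(t,w)=\sum_{x\in\F^n}\chi\bigl(t(f(x)-w\cdot x)\bigr),\qquad t\in\F^*,\ w\in\F^n.
\]

It is convenient to treat all $t$ at once. For $b\in\F$, let $v(b)\in\mathbb R^{\F}$ have entry $1-1/q$ in position $b$ and $-1/q$ elsewhere. These $q$ vectors sum to zero. Let $\mathcal V$ be their span, and let $\sigma_a$ be the isometry of $\mathcal V$ with $\sigma_av(b)=v(a+b)$. Then $\sum_{a\in\F}\sigma_a=0$. For $X:\F^n\to\mathcal V$, define
\[
\widehat X(w)=\sum_{x\in\F^n}\sigma_{-w\cdot x}X(x).
\]
Since $\sum_w\sigma_{w\cdot z}=0$ for $z\ne0$, we have the Parseval identity
\begin{equation}\label{parseval}
\sum_w\|\widehat X(w)\|^2=q^n\sum_x\|X(x)\|^2.
\end{equation}
If $X=v\circ f$, then
\begin{equation}\label{agree}
\widehat X(w)_b=|\{x:f(x)=w\cdot x+b\}|-q^{n-1},\qquad W_f(t,w)=\sum_{b\in\F}\widehat X(w)_b\,\chi(tb).
\end{equation}

We shall use three elementary sums. The sum of $v(a\cdot x+b)$ over $x\in\F^n$ is $q^nv(b)$ if $a=0$, and $0$ otherwise. Next, let $N$ be the norm form of $\F_{q^2}$, viewed as a quadratic form on $\F^2$. For every affine function $A$ on $\F^2$ there are $b,b'\in\F$ with
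\begin{equation}\label{planes}
\sum_{z\in\F^2}v(z_1z_2+A(z))=q\,v(b),\qquad \sum_{z\in\F^2}v(N(z)+A(z))=-q\,v(b').
\end{equation}
Indeed, a translation makes $A$ constant. Then $z_1z_2$ takes the value $0$ exactly $2q-1$ times and every other value $q-1$ times, and for $N$ these numbers are $1$ and $q+1$.

We call $X$ a \emph{relaxed function} if $X(x)=\beta(x)v(b(x))$ with $0\le\beta(x)\le1$ and $b(x)\in\F$. Its \emph{deficiency} $\delta(X)$ is the average of $1-\beta(x)^2$. It is \emph{plateaued with amplitude} $\Lambda\in\mathbb R\setminus\{0\}$ if every $\widehat X(w)$ is either $0$ or of the form $\Lambda v(b)$. The \emph{support} of $X$ always means its Walsh support $S_X=\{w:\widehat X(w)\ne0\}$. For a relaxed plateaued function, (\ref{parseval}) gives
\begin{equation}\label{size}
|S_X|\,\Lambda^2=q^{2n}(1-\delta(X)).
\end{equation}

\begin{lemma}\label{L1}
Let $X$ be a relaxed plateaued function on $\F^n$ with amplitude $\Lambda$.

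(1) For every injective affine map $\iota:\F^n\to\F^{n'}$, there is a relaxed plateaued function on $\F^{n'}$ with support $\iota(S_X)$, amplitude $q^{n'-n}\Lambda$ and deficiency $\delta(X)$.

(2) For either sign, there is a relaxed plateaued function on $\F^{n+2}$ with amplitude $\pm q\Lambda$ and deficiency $\delta(X)$.

(3) Let $X_k$ $(k\in\F^b)$ be relaxed plateaued functions on $\F^n$ with amplitude $\Lambda$ and pairwise disjoint supports. Then $(x,k)\mapsto X_k(x)$ is a relaxed plateaued function with amplitude $\Lambda$, and its deficiency is the average of the $\delta(X_k)$.
\end{lemma}
\begin{proof}
For (1), write $\iota(w)=Aw+w_0$ and take $\sigma_{w_0\cdot x}X(A^{T}x)$. Summing over the cosets of $\ker A^T$ shows that its transform is $q^{n'-n}\widehat X(w)$ at $\iota(w)$ and vanishes off the image of $\iota$. For (2), take $\sigma_{z_1z_2}X(x)$ or $\sigma_{N(z)}X(x)$ and use (\ref{planes}). In (3), the transform at $(w,w')$ is $\sum_k\sigma_{-w'\cdot k}\widehat X_k(w)$, and at most one term is nonzero.
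\end{proof}

\begin{lemma}\label{L2}
Let $X$ be a relaxed function on $\F^n$ with $\widehat X(0)=0$. There is a balanced function $f:\F^n\to\F$ such that, for all $w$ and $b$,
\[
\bigl|\widehat{v\circ f}(w)_b-\widehat X(w)_b\bigr|\le C\bigl(\sqrt{nq^n\delta(X)}+n\bigr).
\]
\end{lemma}
\begin{proof}
Independently for each $x$, let $f(x)=b(x)$ with probability $\beta(x)$, and otherwise choose $f(x)$ uniformly. Then $\E\,v(f(x))=X(x)$. Each of the $q^{n+1}$ differences in the statement is a sum of independent centered variables bounded by $1$, of total variance at most $\sum_x(1-\beta(x))\le q^n\delta(X)$. By Bernstein's inequality and a union bound, for some $f$ all of them are at most $\Delta=C(\sqrt{nq^n\delta(X)}+n)$ in absolute value. Taking $w=0$, we see that $f$ can be made balanced by changing at most $q\Delta$ values. Each change alters each difference by at most $1$.
\end{proof}

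\section{Constructing a relaxed function with a layered spectrum}
In this section, we construct a relaxed function of small deficiency whose Walsh coefficients are powers of $q$ multiplied by a prescribed irrational number.

\subsection{A game with $q$-adic stakes}
Let $M\in(1,q)$ be irrational. For $\xi\in\Z[1/q]$ with $0<\xi<M$, let $a(\xi)$ be the least integer $a$ such that
\[
q^a\xi\in\Z\qquad\text{and}\qquad \xi+(q-1)q^{-a}<M.
\]
Since $M<q$, we have $a(\xi)\ge1$. Put $a(0)=0$. Define a Markov chain in $[0,M)$ by $\xi_0=0$ and the following rules.
\begin{itemize}
\item If $\xi_i=0$, then $\xi_{i+1}=1$.
\item If $\xi_i>0$ and $a=a(\xi_i)$, then $\xi_{i+1}=\xi_i+(q-1)q^{-a}$ with probability $1/q$, and $\xi_{i+1}=\xi_i-q^{-a}$ otherwise.
\end{itemize}
Write $D_i=M-\xi_i$, $a_i=a(\xi_i)$ and $j_i=a_i+3i$.

\begin{lemma}\label{L3}
There is $\kappa\in(1/q,1)$, depending only on $q$, such that the following hold.

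(1) $q^{-a_i}<D_i<q^{2-a_i}$ for all $i$.

(2) $0=j_0<j_1<j_2<\cdots$.

(3) $\E\sum_{i:\,j_i\ge j}D_i\le C\kappa^j$ for all $j\ge0$.
\end{lemma}
\begin{proof}
(1) The lower bound is clear, and so is the upper bound when $\xi_i=0$. Put $\lfloor\xi\rfloor_b=q^{-b}\lfloor q^b\xi\rfloor$. We claim that every state $\xi$ of the chain satisfies
\begin{equation}\label{inv}
M-\lfloor\xi\rfloor_b<q^{1-b}\qquad\text{for all integers }b\ge0\text{ with }q^b\xi\notin\Z.
\end{equation}
This is vacuous for $\xi\in\{0,1\}$. Suppose that it holds for $\xi>0$. Let $\xi'$ be the next state and let $q^b\xi'\notin\Z$. Then $b<a=a(\xi)$ and $\xi'\ge\xi-q^{-a}$. If $q^b\xi\notin\Z$, then $\lfloor\xi'\rfloor_b\ge\lfloor\xi\rfloor_b$, and (\ref{inv}) for $\xi'$ follows. If $q^b\xi\in\Z$, the minimality of $a$ gives $M-\xi<(q-1)q^{-b}$. As $\lfloor\xi'\rfloor_b\ge\xi-q^{-b}$, we again get (\ref{inv}) for $\xi'$.

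Now let $\xi_i>0$ and $b=a_i-1$. If $q^b\xi_i\notin\Z$, then $D_i<q^{2-a_i}$ by (\ref{inv}). Otherwise this follows from the minimality of $a_i$.

(2) By (1), $q^{-a_{i+1}}<D_{i+1}\le D_i+q^{-a_i}<q^{3-a_i}$. Hence $a_{i+1}>a_i-3$.

(3) Put $\theta=1-q^{-4}/16$. If $\xi_i>0$, then $D_{i+1}=D_i(1+Z)$, where $Z$ has conditional mean zero and $q^{-2}\le|Z|\le1$. The inequality $\sqrt{1+Z}\le1+Z/2-Z^2/16$ gives $\E(\sqrt{D_{i+1}}\mid\xi_i)\le\theta\sqrt{D_i}$. This also holds if $\xi_i=0$, since $(M-1)/M<1-1/q$. Thus $\E\sqrt{D_i}\le\sqrt q\,\theta^i$.

If $j_i\ge j$, then (1) gives $\sqrt{D_i}\le q\min\{1,q^{(3i-j)/2}\}$. Separating $i\le j/6$ from $i>j/6$, we obtain
\[
\E\sum_{i:\,j_i\ge j}D_i\le q^{3/2}\sum_{i\ge0}\theta^i\min\{1,q^{(3i-j)/2}\}\le\frac{q^{3/2}}{1-\theta}\bigl(q^{-j/4}+\theta^{j/6}\bigr).
\]
So we may take $\kappa=\theta^{1/6}$.
\end{proof}

\subsection{From the game to a spectrum}
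Define $\varrho\in(0,1)$ by $q^{-\varrho}=\sqrt\kappa$. Fix an integer $J$, depending only on $q$, and put
\[
e_j=0\quad(j\le J),\qquad e_j=\lfloor\varrho j\rfloor\quad(j>J),\qquad d_0=8q^{J}.
\]
We take $J$ so large that, with $C$ as in Lemma~\ref{L3}(3),
\begin{equation}\label{ej}
C\kappa^j\le q^{-e_j}\ \text{ for }j>J,\qquad\text{and}\qquad\sum_{j>J}q^{2-e_j}\le\frac12.
\end{equation}
The sequence $(e_j)$ is nondecreasing, and $1\le e_j\le j$ for $j>J$.

\begin{proposition}\label{P1}
Let $\alpha\in(1/q,1)$ be irrational and let $R>J$ be an integer. There is a relaxed function $\psi$ on some space $\F^d$, with $\delta(\psi)\le C\kappa^R$, of the form
\begin{equation}\label{psi}
\psi(x)=\sum_{u\in U}\alpha q^{-j(u)}\,v(u\cdot x+b_u).
\end{equation}
Here $0\in U\subseteq\F^d$, $b_u\in\F$, $j(0)=0$, and $j(u)\in\{1,\dots,R\}$ for $u\ne0$. Moreover:

(a) There are linear forms $c_1,\dots,c_R$ on $\F^d$ such that, for nonzero $u\in U$, we have $c_{j(u)}(u)\ne0$ and $c_j(u)=0$ for all $j>j(u)$.

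(b) For $J<j\le R$, there is a linear map $\pi_j:\F^d\to\F^{2j-e_j}$ that is injective on each of the sets $\{u\in U:j(u)=j,\ c_j(u)=t\}$, $t\in\F^*$.

(c) There is a linear map $\tau:\F^d\to\F^{d_0}$ that is injective on $\{u\in U:j(u)\le J\}$.
\end{proposition}
\begin{proof}
\emph{The tree.} Put $M=1/\alpha$. We build a rooted tree in which the children of each internal node are indexed by $\F^3$. Each node $\nu$ has a state $\xi_\nu$, and the root has state $0$. If $\xi_\nu=0$, all children have state $1$. If $\xi_\nu>0$ and $a=a(\xi_\nu)$, the children whose index has first entry $0$ have state $\xi_\nu+(q-1)q^{-a}$, and the others have state $\xi_\nu-q^{-a}$. Thus a uniformly random path follows the chain of Lemma~\ref{L3}.

For a node $\nu$ of depth $i$, put $h_\nu=3i$ and call $a(\xi_\nu)+h_\nu$ its \emph{level}. A node is internal if and only if its level is at most $R$. Levels increase strictly along each path, so the tree is finite.

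\emph{The function.} Give each internal node three variables $\ell_\nu,\ell'_\nu,\ell''_\nu$ of its own. Give each internal node of state $0$, except the root, a fourth variable $g_\nu$. At the root put $g_\nu=0$. A node of positive state inherits $g_\nu$ from its parent. Let $\F^d$ be the space of all these variables.

A point $x\in\F^d$ determines a path, which moves from $\nu$ to the child indexed by $(\ell_\nu,\ell'_\nu,\ell''_\nu)(x)$. If the path ends at the leaf $\nu$, put $\psi(x)=\alpha\xi_\nu v(g_\nu(x))$, which is read as $0$ when $\xi_\nu=0$. This is a relaxed function. At a leaf, $1-(\alpha\xi_\nu)^2\le2(M-\xi_\nu)$. Leaves have level greater than $R$, so Lemma~\ref{L3}(3) gives $\delta(\psi)\le C\kappa^R$.

\emph{The spectrum.} The points whose path visits $\nu$ form a flat $F_\nu$ of codimension $h_\nu$. Let $H_\nu$ be the space of the $q^{h_\nu}$ affine functions that vanish on $F_\nu$. For any function $g$,
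\[
1_{F_\nu}\,v(g)=q^{-h_\nu}\sum_{A\in H_\nu}v(g+A),
\]
because the sum on the right vanishes outside $F_\nu$.

When the path leaves an internal node $\nu$, the quantity $\alpha\xi\,v(g)$ changes by $\alpha v(g_\nu)$ if $\xi_\nu=0$. If $\xi_\nu>0$, it changes by $\alpha q^{-a(\xi_\nu)}\sum_{t\in\F^*}v(g_\nu+t\ell_\nu)$, since this sum over $t$ equals $(q-1)v(g_\nu)$ when $\ell_\nu=0$ and $-v(g_\nu)$ otherwise. Hence $\psi$ is a sum over the internal nodes, in which a node of level $j$ contributes
\begin{equation}\label{terms}
\alpha q^{-j}\sum_{A\in H_\nu}v(g_\nu+A)\quad\text{if }\xi_\nu=0,\qquad
\alpha q^{-j}\sum_{t\in\F^*}\sum_{A\in H_\nu}v(g_\nu+t\ell_\nu+A)\quad\text{if }\xi_\nu>0.
\end{equation}
The root contributes $\alpha v(0)$.

For any other internal node, call $g_\nu$ (if $\xi_\nu=0$) or $\ell_\nu$ (if $\xi_\nu>0$) its \emph{new variable}. The linear part of each affine function in (\ref{terms}) contains the new variable of $\nu$, and otherwise only variables of proper ancestors of $\nu$. So it determines $\nu$, and then $t$ and $A$. These linear parts are therefore distinct. This gives (\ref{psi}), where $j(u)$ is the level of the node that produces $u$.

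\emph{The linear maps.} Let $c_j(u)$ be the sum of the coefficients in $u$ of the new variables of all nodes of level $j$. This gives (a). For (c), project onto the variables of the nodes of level at most $J$. There are at most $4\sum_{3i\le J}q^{3i}\le d_0$ of them.

For (b), sum over the nodes of level $j>J$. By Lemma~\ref{L3} and (\ref{ej}),
\[
\sum_\nu q^{h_\nu}=q^{2j}\sum_\nu q^{-h_\nu}q^{-2a(\xi_\nu)}\le q^{2j}\,\E\sum_{i:\,j_i=j}D_i\le q^{2j-e_j}.
\]
Let $K_h$ be the span of the first $h$ standard basis vectors of $\F^{2j-e_j}$. By the last inequality, we can choose pairwise disjoint cosets $k_\nu+K_{h_\nu}$, one for each node of level $j$. Indeed, if we choose them in order of decreasing size, the occupied set is always a union of cosets of the current subspace.

Let $\pi_j$ send the new variable of each node $\nu$ of level $j$ to $k_\nu$. For each node of level less than $j$ and depth $i$, let it send $\ell_\nu,\ell_\nu',\ell_\nu''$ to the basis vectors numbered $3i+1,3i+2,3i+3$ (or to $0$ if there is no such vector). Let it send all other variables to $0$. Then the elements $u$ produced by a node $\nu$ of level $j$ with $c_j(u)=t$ are mapped injectively into $t(k_\nu+K_{h_\nu})$. This proves (b).
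\end{proof}

\begin{example}
Let $q=2$ and $\alpha=1/\sqrt2$. From the state $1$ the chain moves to $5/4$ or $3/4$. From $5/4$ it moves to $11/8$ or $9/8$, and from $3/4$ to $1$ or $1/2$. The root contributes the coefficient $1/\sqrt2$. Its eight children have level $5$, and each contributes eight coefficients equal to $2^{-5}/\sqrt2$.
\end{example}

\section{Constructing relaxed plateaued functions of arbitrary amplitude}
In this section, we make the coefficients in (\ref{psi}) equal in size. Each frequency $u$ will be spread over a flat of codimension $2j(u)$. To keep the function relaxed, the spreading has to depend affinely on $u$.

\subsection{An affine family of matrices}
Put $T=(q-1)R$. Call the pairs $(j,t)$ with $1\le j\le R$ and $t\in\F^*$ \emph{layers}. Number them $1,\dots,T$ so that $j$ is nondecreasing, and identify each layer with its number. The layer of a nonzero vector $\bc=(c_1,\dots,c_R)\in\F^R$ is $(j,c_j)$, where $j$ is the last index with $c_j\ne0$.

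For $1\le r\le R$, define the $T\times T$ matrix $B_r(\bc)$ as follows. For $\lambda=(j,t)$, and with $y_{T+1}=0$,
\begin{equation}\label{B}
(B_r(\bc)y)_\lambda=
\begin{cases}
(1-c_j/t)\,y_\lambda+y_{\lambda+1}&\text{if }j\ge r,\\
y_\lambda+y_{\lambda+1}&\text{if }j<r.
\end{cases}
\end{equation}
The map $\bc\mapsto B_r(\bc)$ is affine.

\begin{lemma}\label{L4}
There is a basis $\phi_1,\dots,\phi_T$ of the linear forms on $\F^T$ with the following properties.

(1) If $c_j=0$ for all $j\ge r$, then $B_r(\bc)$ is invertible.

(2) If $\bc$ has layer $\lambda=(j,t)$ and $r\le j$, then $y\mapsto(B_r(\bc)y,\,y_1)$ is a bijection from $\F^T$ onto $\ker\phi_\lambda\times\F$.

(3) For each $\lambda=(j,t)$, there is a set $\Phi_\lambda$ of at most $q-1$ nonzero linear forms such that $\phi_\lambda\circ B_r(\bc)\in\Phi_\lambda$ whenever $r\le j$ and $\bc$ is zero or has layer less than $\lambda$.
\end{lemma}
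\begin{proof}
In case (1), the matrix is unitriangular.

In case (2), the diagonal entry of row $\lambda$ is zero. The diagonal entries of the later rows are nonzero and depend only on $\lambda$. So these later rows span the forms $y_{\lambda+1},\dots,y_T$, and row $\lambda$, which is the form $y_{\lambda+1}$, is a combination of them. This relation is a linear form $\phi_\lambda$ that vanishes on the image. It depends only on $\lambda$, involves only coordinates $\ge\lambda$, and has coefficient $1$ at $\lambda$. In particular, the $\phi_\lambda$ form a basis. By (\ref{B}), $y_1$ and $B_r(\bc)y$ determine $y_2,y_3,\dots$ in turn. So the map in (2) is injective, and it is onto by counting.

In case (3), we have $c_j\ne t$, and $c_{j'}=0$ for $j'>j$. The rows numbered $\lambda$ or more therefore depend only on $c_j$, and hence so does $\phi_\lambda\circ B_r(\bc)$. Its coefficient of $y_\lambda$ is $1-c_j/t\ne0$.
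\end{proof}

\begin{example}
For $q=2$ and $R=3$,
\[
B_1(\bc)=\begin{pmatrix}1+c_1&1&0\\0&1+c_2&1\\0&0&1+c_3\end{pmatrix},
\]
and $\phi_\lambda$ is the sum of the coordinates numbered $\lambda,\dots,3$. The matrix is invertible at $\bc=0$ and has corank exactly one at the other seven points.
\end{example}

\subsection{A family of pairwise disjoint spectra functions}
We keep the notation of Proposition~\ref{P1}. Write $B_r(u)=B_r(c_1(u),\dots,c_R(u))$. The layer of a nonzero $u\in U$ is $(j(u),c_{j(u)}(u))$. Put
\[
E=e_R,\qquad m=(2R+E)T+d_0,\qquad r_i=\lceil i/2\rceil,\qquad r'_i=\min\{j:e_j\ge i\}.
\]
Thus $r_i\le j$ if and only if $i\le2j$, and $r'_i\le j$ if and only if $i\le e_j$.

The functions of our family will have variables $x\in\F^m$ and $y=(y^1,\dots,y^{2R})\in(\F^T)^{2R}$. They will be indexed by vectors $z=(z^1,\dots,z^E)\in(\F^T)^E$. Call $z$ \emph{admissible} if
\begin{equation}\label{adm}
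\bigl(\phi(z^1),\dots,\phi(z^{e_j})\bigr)\ne0\qquad\text{for all }\lambda=(j,t)\text{ with }j>J\text{ and all }\phi\in\Phi_\lambda.
\end{equation}
Each condition fails for a fraction $q^{-e_j}$ of the vectors $z$. By (\ref{ej}), at least half of all $z$ are admissible.

For $u\in\F^d$, define $O^1(u,z),\dots,O^{2R}(u,z)\in\F^T$ by prescribing the values of the basis $(\phi_\lambda)$ on them. For $\lambda=(j,t)$ with $j>J$, we require
\begin{equation}\label{offset}
\bigl(\phi_\lambda(O^i(u,z))\bigr)_{1\le i\le2j}=\bigl(\pi_j(u),\,z^1_1,\dots,z^{e_j}_1\bigr).
\end{equation}
In all other cases we require $\phi_\lambda(O^i(u,z))=0$. Now put
\begin{equation}\label{P}
P(u,z,y)=\Bigl(\bigl(B_{r_i}(u)y^i+O^i(u,z)\bigr)_{i\le2R},\ \bigl(B_{r'_i}(u)z^i\bigr)_{i\le E},\ \tau(u)\Bigr)\in\F^m.
\end{equation}
For fixed $z$ and $y$, this is an affine function of $u$. We write points of $\F^m$ as $(\zeta,\eta,\omega)$ according to the three parts of (\ref{P}).

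For $u\in U$, let $\Gamma(u,z)$ be the image of $y\mapsto P(u,z,y)$. By Lemma~\ref{L4}, the parts $\eta$ and $\omega$ are constant on $\Gamma(u,z)$, and $\zeta$ is as follows. If $u=0$, then $\zeta$ is unrestricted. If $u$ has layer $\lambda=(j,t)$, then $\zeta$ is subject only to
\begin{equation}\label{cell}
\phi_\lambda(\zeta^i)=\phi_\lambda(O^i(u,z)),\qquad 1\le i\le2j.
\end{equation}
In both cases, with $j=j(u)$, the preimage of a point of $\Gamma(u,z)$ is a flat of dimension $2j$. The entries $y^1_1,\dots,y^{2j}_1$ are coordinates on this flat, and $y^i$ is constant on it for $i>2j$.

Let $\Omega$ be the union of the sets $\Gamma(u,z)$ over all $u\in U$ and all admissible $z$. Put
\[
\gamma=\tfrac12q^{-d_0},\qquad L=4qT+2R+d_0.
\]

\begin{lemma}\label{L5}
The sets $\Gamma(u,z)$ with $u\in U$ and $z$ admissible are pairwise disjoint, and $\Omega$ has density at least $\gamma$ in $\F^m$. The complement of $\Omega$ is a disjoint union of flats of codimension at most $L$ and a set of density at most $e^{-R}$.
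\end{lemma}
\begin{proof}
Define the \emph{class} of $\eta$ to be the largest layer $\lambda=(j,t)$ with $j>J$ such that $\phi_\lambda(\eta^i)=0$ for all $i\le e_j$. If there is none, the class is $0$. Let $z$ be admissible and $(\zeta,\eta,\omega)\in\Gamma(u,z)$. By Lemma~\ref{L4}(2),(3) and (\ref{adm}), the class of $\eta$ is the layer of $u$ if $j(u)>J$, and it is $0$ if $j(u)\le J$.

Hence the following procedure decides whether a point $(\zeta,\eta,\omega)$ lies in $\Omega$, and if so recovers $u$ and $z$.
\begin{enumerate}
\item Find the class of $\eta$. This takes at most $T$ tests of whether a vector vanishes.
\item Read $\omega$. If the class is $0$, then $\omega$ leaves at most one candidate $u$, by Proposition~\ref{P1}(c), and we check (\ref{cell}) if $u\ne0$. If the class is $\lambda=(j,t)$, read the $2j$ values $\phi_\lambda(\zeta^i)$. By (\ref{offset}) and Proposition~\ref{P1}(b), they leave at most one candidate $u$ of layer $\lambda$ and determine $z^1_1,\dots,z_1^{e_j}$. We then check that $\tau(u)=\omega$. If no candidate survives, the point is not in $\Omega$.
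\item Otherwise, by Lemma~\ref{L4}(1),(2), there is a unique $z$ such that the point lies in $\Gamma(u,z)$. Given the answers so far, $z$ is an affine function of the point. Test the at most $(q-1)T$ conditions (\ref{adm}).
\end{enumerate}
This proves the disjointness. The sets $\Gamma(0,z)$ with $z$ admissible already have total density at least $\gamma$.

Carry out each test in steps 1 and 3 by evaluating the entries of the vector one at a time, stopping at the first nonzero entry. The procedure then only evaluates affine functions. So it partitions $\F^m$ into flats, each contained in $\Omega$ or disjoint from it.

Call an evaluation \emph{proper} if the function is not constant on the flat determined by the earlier answers. The codimension of the final flat is the number of proper evaluations. Step 2 makes at most $2R+d_0$ of them. For a uniformly random point, a proper evaluation gives a nonzero answer with conditional probability $1-1/q\ge1/2$. In steps 1 and 3, there are at most $qT$ nonzero answers, as each of them ends a test. By Hoeffding's inequality, the probability that these steps make more than $4qT$ proper evaluations is at most $e^{-qT/2}\le e^{-R}$.
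\end{proof}

\begin{proposition}\label{P2}
Put $Q(y)=\sum_{i=1}^Ry_1^{2i-1}y_1^{2i}$, where superscripts are indices. For admissible $z$, define
\[
X_z(x,y)=\sum_{u\in U}\alpha q^{-j(u)}\,v\bigl(x\cdot P(u,z,y)+b_u+Q(y)\bigr),\qquad (x,y)\in\F^m\times\F^{2RT}.
\]
Then each $X_z$ is a relaxed plateaued function with amplitude $\alpha q^m$ and deficiency $\delta(\psi)$. The supports of the $X_z$ partition $\Omega\times\F^{2RT}$.
\end{proposition}
\begin{proof}
For fixed $z$ and $y$, write $P(u,z,y)=P_0+Au$ with $A$ linear. By (\ref{psi}),
\[
X_z(x,y)=\sigma_{x\cdot P_0+Q(y)}\,\psi(A^Tx).
\]
So $X_z$ is a relaxed function. Summing over $x$ first, we get
\[
\widehat X_z(w,w')=q^m\sum_{u\in U}\alpha q^{-j(u)}\sum_{y:\,P(u,z,y)=w}v\bigl(b_u+Q(y)-w'\cdot y\bigr).
\]
By Lemma~\ref{L5}, the inner sum is nonempty for at most one $u$, namely the one with $w\in\Gamma(u,z)$. Put $j=j(u)$. The sum then runs over a flat with coordinates $y_1^1,\dots,y_1^{2j}$. On this flat, the argument of $v$ is $\sum_{i\le j}y_1^{2i-1}y_1^{2i}$ plus an affine function. By (\ref{planes}), the inner sum is $q^jv(b)$ for some $b$.

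Thus $X_z$ is plateaued with amplitude $\alpha q^m$ and support $\bigcup_u\Gamma(u,z)\times\F^{2RT}$. The statement on supports follows from Lemma~\ref{L5}. Finally, $|\Gamma(u,z)|=q^{2RT-2j(u)}$, so (\ref{size}) gives
\[
1-\delta(X_z)=\sum_{u\in U}\alpha^2q^{-2j(u)}.
\]
By (\ref{parseval}) and (\ref{psi}), the right side equals $1-\delta(\psi)$.
\end{proof}

\section{Almost plateaued functions from pairwise disjoint spectra functions}
The family of Proposition~\ref{P2} covers only a constant fraction of the frequency space. Since the gaps consist of large flats, we can fill them with further copies. Put
\[
a=m+2RT+RL,\qquad \epsilon_R=(1-\gamma)^R+e^{-R}/\gamma.
\]
These numbers do not depend on $\alpha$. They satisfy $a\le CR^2$ and $\epsilon_R\le Ce^{-cR}$.

\begin{proposition}\label{P3}
Let $\alpha\in(1/q,1)$ be irrational, let $R>J$, and put $\Lambda=\alpha q^{a-2RT}$. There are at least $(1-\epsilon_R)\Lambda^2q^{-a}$ relaxed plateaued functions on $\F^a$ with amplitude $\Lambda$, deficiency at most $C\kappa^R$, and pairwise disjoint supports.
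\end{proposition}
\begin{proof}
Put $a_0=m+2RT$. By a \emph{tile} we mean the image of the support of some $X_z$ under an injective affine map defined on $\F^{a_0}$. Let $p_k$ be the least density left uncovered by a family of pairwise disjoint tiles in $\F^{a_0+kL}$. A flat of larger dimension can be covered at least as well, by cutting it into parallel flats of dimension $a_0+kL$.

In $\F^{a_0}\times\F^{kL}$ with $k\ge1$, translates of the supports of the $X_z$ partition $\Omega\times\F^{2RT}\times\F^{kL}$. By Lemma~\ref{L5}, what remains has density at most $1-\gamma$. Apart from a set of density at most $e^{-R}$, it is a disjoint union of flats of dimension at least $a_0+(k-1)L$. Hence
\[
p_k\le(1-\gamma)p_{k-1}+e^{-R}.
\]
As $p_0\le1$, this gives $p_R\le\epsilon_R$.

By Lemma~\ref{L1}(1), every tile in $\F^a$ is the support of a relaxed plateaued function with amplitude $q^{a-a_0}\alpha q^m=\Lambda$ and deficiency $\delta(\psi)$. By (\ref{size}), it has at most $q^{2a}/\Lambda^2$ elements. The count follows.
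\end{proof}

\begin{theorem}\label{T1}
For every prime power $q$, there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $s\in[0,n/2]$ be real, and let $\varepsilon\in\{1,-1\}$. Then there are a balanced function $f:\F_q^n\to\F_q$, a set $S\subseteq\F_q^n$ and a function $f^*:S\to\F_q$ such that, for all $t\in\F_q^*$,
\begin{align*}
\bigl|W_f(t,w)-\varepsilon q^{(n+s)/2}\chi(tf^*(w))\bigr|&\le e^{-c\sqrt n}\,q^{(n+s)/2}&&\text{if }w\in S,\\
|W_f(t,w)|&\le e^{-c\sqrt n}\,q^{(n+s)/2}&&\text{if }w\notin S.
\end{align*}
\end{theorem}
\begin{proof}
Adding a variable on which $f$ does not depend replaces $(n,s)$ by $(n+1,s+1)$ and preserves the relative error. Since $n-\lfloor s\rfloor\ge n/2$, it suffices to treat $0\le s<1$.

Take $R=\lfloor c_1\sqrt n\rfloor$, where $c_1>0$ is so small that $2a+2\le n$. For large $n$, we have $R>J$ and $\epsilon_R\le1/4$. Choose a real $s'$ with
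\[
(1-\epsilon_R)^{-1}\le q^{s'-s}\le(1-\epsilon_R)^{-2},
\]
and define $\alpha\in(1/q,1]$ by $2\log_q\alpha\equiv n+s'\pmod 2$. Avoiding countably many values of $s'$, we may assume that $\alpha$ is irrational. Note that $0<s'<2$.

Let $\Lambda$ be as in Proposition~\ref{P3}. Then $\Lambda=q^{(n'+s')/2}$ for an integer $n'\equiv n\pmod2$ with $n'\le2a$. The integer $b=n'-a$ satisfies $b\ge a-4RT-4\ge RL-4\ge0$. Proposition~\ref{P3} provides at least
\[
(1-\epsilon_R)q^{b+s'}\ge q^b
\]
functions. We concatenate $q^b$ of them by Lemma~\ref{L1}(3), which gives a function in $n'$ variables. We then apply Lemma~\ref{L1}(2) exactly $(n-n')/2\ge1$ times, with a suitable choice of signs. The result is a relaxed plateaued function $X$ on $\F^n$ with amplitude $\varepsilon q^{(n+s')/2}$ and deficiency at most $C\kappa^R$.

Since $s'>0$, the support of $X$ is not all of $\F^n$, by (\ref{size}). Translating it by Lemma~\ref{L1}(1), we may assume that $\widehat X(0)=0$. Put $S=S_X$, and define $f^*$ by $\widehat X(w)=\varepsilon q^{(n+s')/2}v(f^*(w))$.

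Let $f$ be given by Lemma~\ref{L2}. We have $\sum_bv(b')_b\,\chi(tb)=\chi(tb')$ for $t\ne0$, and $1\le q^{(s'-s)/2}\le1+2\epsilon_R$. So (\ref{agree}) shows that the left sides of the two inequalities in the theorem are at most
\[
2\epsilon_R\,q^{(n+s)/2}+C\bigl(\sqrt{nq^n\kappa^R}+n\bigr).
\]
For large $n$, this is at most $e^{-c\sqrt n}q^{(n+s)/2}$.
\end{proof}

\begin{theorem}\label{T2}
For every prime power $q$, there is $c>0$ such that for all large $n$,
\[
(q-1)q^{n-1}-\bigl(1+e^{-c\sqrt n}\bigr)q^{n/2-1}\ \le\ \rho_q(n)\ \le\ (q-1)q^{n-1}-q^{n/2-1}.
\]
The lower bound is achieved by a balanced function. In particular, $\mu_q(n)\to1$ for every $q$.
\end{theorem}
\begin{proof}
By (\ref{agree}), the distance from $f$ to the affine functions is $(q-1)q^{n-1}-\Delta_f$, where
\[
\Delta_f=\max_{w,b}\widehat{v\circ f}(w)_b.
\]

The upper bound is known, and we include the short argument. A vector in $\mathbb R^{\F}$ with zero sum and all entries at most $\Delta_f$ has squared norm at most $q(q-1)\Delta_f^2$. By (\ref{parseval}), the mean of $\|\widehat{v\circ f}(w)\|^2$ is $(q-1)q^{n-1}$. Hence $\Delta_f\ge q^{n/2-1}$.

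For the lower bound, take $f$ from Theorem~\ref{T1} with $s=0$ and $\varepsilon=-1$. Inverting (\ref{agree}) gives
\[
\widehat{v\circ f}(w)_b=\frac1q\sum_{t\in\F^*}W_f(t,w)\chi(-tb).
\]
Up to an error of at most $e^{-c\sqrt n}q^{n/2}$, this equals $-q^{n/2}v(f^*(w))_b$ for $w\in S$, and $0$ for $w\notin S$. Every entry of $-v(b')$ is at most $1/q$. Therefore $\Delta_f\le q^{n/2-1}(1+qe^{-c\sqrt n})$, and it remains to decrease $c$.
\end{proof}

\begin{remark}
For $q=2$, Theorem~\ref{T2} says that the largest nonlinearity of a Boolean function in $n$ variables, balanced or not, is
\[
2^{n-1}-2^{n/2-1}-O\bigl(2^{n/2-c\sqrt n}\bigr).
\]
For odd $q$, the sign $\varepsilon=-1$ is essential. Equal absolute values of the Walsh transform are not enough for the Hamming distance, as the quadratic bent functions in odd dimension show.
\end{remark}

The nonlinearity of a vectorial Boolean function is the least nonlinearity of its nonzero components.

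\begin{corollary}\label{C1}
For every $k\ge1$, there is $c_k>0$ such that for all large $n$, some function $\F_2^n\to\F_2^k$ has nonlinearity at least $2^{n-1}-(1+e^{-c_k\sqrt n})2^{n/2-1}$.
\end{corollary}
\begin{proof}
Deleting an output does not decrease the nonlinearity, so we may assume that $k$ is odd. Write $n=kn_1+2n_2$ with $k\le n_2<2k$. Let $f:\F_q^{n_1}\to\F_q$ be given by Theorem~\ref{T1} with $q=2^k$ and $s=0$. For each $t\ne0$, the values $W_f(t,w)$ are exactly the Walsh coefficients of the corresponding component of $f$.

Take the direct sum of $f$ and the vectorial bent function $(y,z)\mapsto\pi(yz)$ on $\F_{2^{n_2}}\times\F_{2^{n_2}}$, where $\pi$ is an $\F_2$-linear map onto $\F_q$. All Walsh coefficients of its nonzero components are at most $(1+e^{-c\sqrt{n_1}})2^{n/2}$ in absolute value.
\end{proof}

\section{Conclusion}
Exact plateaued functions exist only for special amplitudes. We have shown how closely the other amplitudes can be approached.

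(1) By Theorem~\ref{T1}, over every finite field, every real $s\in[0,n/2]$ is the parameter of a balanced function that is $s$-plateaued up to a relative error $e^{-c\sqrt n}$.

(2) By Theorem~\ref{T2}, the conjecture of Patterson and Wiedemann holds unconditionally over every finite field, with the same error term. By Corollary~\ref{C1}, it also holds in this form for any fixed number of Boolean outputs.

The results are asymptotic. The constant $c$ given by the proof is very small, and we obtain no new bound in small dimensions. The exponent $\sqrt n$ arises because an accuracy $e^{-cR}$ costs about $R^2$ variables, both in the matrices of Section IV and in the filling of Proposition~\ref{P3}. We do not know whether $\mu_q(n)-1$ is exponentially small in $n$, and this seems to be the natural next question.

\end{document}
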